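# Decompositions of Lawvere theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributive law builds one algebraic theory out of two. Cheng asked the reverse question: when can a Lawvere theory be decomposed in this way, and when is it irreducible? We answer it for groups, commutative rings and lattices by finding all their decompositions. The theory of groups has exactly one proper decomposition, into heaps and pointed sets. The decompositions of the theory of commutative rings form three explicit families: variants of Beck's law, the choice of a base point, and the splitting off of a group action. Every non-trivial variety of lattices is irreducible. As a consequence, there is no Jordan–Hölder theorem for distributive laws.

## Introduction

Distributive laws were introduced by Beck [1] as a means of composing monads. They are named after the law of multiplication over addition, which assembles rings from monoids and Abelian groups. Cheng [5] formulated them for Lawvere theories, and showed that a composite theory is one carrying a suitable factorisation system. She observed that this viewpoint is suited to taking theories apart, and asked which theories can be decomposed and which are irreducible [5, Sections 4 and 8].

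Later work has concentrated on putting theories together. Piróg and Staton [11] and Rosset, Zwart, Hansen and Endrullis [12] described composites in terms of equations. Klin and Salamanca [8] and Zwart and Marsden [16] showed that many familiar pairs of monads have no composite, and [16] also gives conditions under which a pair has at most one distributive law. In these results the two factors are given. In Cheng's question both are unknown: they may be any theories of group words, say, or of polynomials, and need not be finitely generated.

We know of no earlier determination of all the decompositions of a classical theory. We prove the following.

1. The theory of groups has exactly one proper decomposition, and its two factors are irreducible (Theorem 3.1).
2. The theory of commutative rings has exactly the proper decompositions listed in Theorem 4.1. In particular, if neither factor is merely a theory of constants or of unary operations, then after a change of coordinate the inner factor consists of monomials and the outer factor of affine maps. Thus Beck's law can be recovered, up to explicit variations, from the composite alone.
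3. Every non-trivial variety of lattices is irreducible (Theorem 6.1).
4. Neither the irreducible factors of a theory nor their number is an invariant (Theorem 6.2).

Some of these decompositions are familiar. Groups are classically pointed heaps, and Rybołowicz [13] factors the free group functor through heaps. Multiplication distributing over a heap operation is the subject of Brzeziński's trusses [3], and a decomposition of rings into three factors appears in [4]. What is new is that the lists are complete. We do not settle the case of non-commutative rings.

The main idea is to look beyond free algebras. Given a decomposition with outer factor $T$ and inner factor $S$, every $S$-algebra generates a group or ring which is free as a $T$-algebra. A well-chosen $S$-algebra makes this freeness very restrictive. For groups we choose one with two or three elements, and obtain an action on the free group of rank two. For rings we choose algebras that force zero divisors or nilpotents.

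Sections 1 and 2 contain the definitions and general tools. Section 3 treats groups, and Sections 4 and 5 treat commutative rings; the two cases can be read independently. Section 6 concerns irreducible factors, and Section 7 lists some remaining questions.

## 1. Composite theories

In this section we fix our conventions. We identify a Lawvere theory $U$ with its finitary monad on sets, so $U(X)$ is the free algebra on $X$ and $U(n)$ is the set of $n$-ary operations. Theories are assumed consistent, meaning that distinct variables are distinct operations.

A **subtheory** is a family of subsets of the $U(n)$ containing the variables and closed under substitution. A theory is **trivial** if its only operations are variables. An operation $f$ is **idempotent** if $f(x,\dots,x)=x$.

**Definition 1.1.** A **decomposition** $U=T\circ S$ is a pair of subtheories such that the evaluation map
$$T(S(X))\longrightarrow U(X)$$
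is bijective for every set $X$. We call $T$ the **outer** and $S$ the **inner** factor. The decomposition is **proper** if neither factor is trivial. A non-trivial theory is **irreducible** if it has no proper decomposition.

So $U(X)$ is required to be free as a $T$-algebra, with basis $S(X)$. By [1], this amounts to a distributive law of $S$ over $T$ together with an identification of the composite monad with $U$. By [5] it is also a distributive law of Lawvere theories in any of the four senses given there.

**Remarks 1.2.**

1. A basis element of a free algebra is not in the subalgebra generated by the others. So if $Y\subseteq S(X)$ generates $U(X)$ as a $T$-algebra, then $Y=S(X)$. In particular $T=U$ forces $S$ to be trivial. Also $S=U$ forces $T$ to be trivial, since then every element of $U(X)$ is a basis element.
2. A constant $c\in U(0)$ that occurs in $S(1)$ lies in $S(0)$, because it is a basis element in the subalgebra $T(S(0))$. For $T$ we adopt the corresponding statement as a convention. This is harmless: if $S(0)$ is empty then $T(0)=U(0)$, and otherwise $T(0)$ plays no part in Definition 1.1.

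The passage from groups to heaps works in any theory with a group operation. Write $\mathbf{Pt}$ for the theory of pointed sets, and $\mathbf{Pt}_c$ for the copy of it generated by a constant $c$.

**Proposition 1.3.** *Suppose $U$ contains the operations of a group. Let $\mathbf{Eq}$ consist of the operations satisfying $t(gx_1,\dots,gx_n)=g\,t(x_1,\dots,x_n)$. Then $U=\mathbf{Eq}\circ\mathbf{Pt}_c$ for every constant $c$.*

**Proof.** The map $\mathbf{Eq}(n+1)\to U(n)$ given by $t\mapsto t(c,x_1,\dots,x_n)$ has inverse
$$f\longmapsto x_0c^{-1}f(cx_0^{-1}x_1,\dots,cx_0^{-1}x_n).\qquad\square$$

**Example 1.4.** For the theory $\mathbf{Grp}$ of groups, $\mathbf{Eq}$ is the theory $\mathbf{Heap}$ generated by $xy^{-1}z$. For Abelian groups it is the theory $\mathbf{AbHeap}$ of integer linear forms with coefficient sum $1$. For rings it consists of the polynomials commuting with translations.

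## 2. Enveloping algebras

In this section we collect three tools. Fix a decomposition $U=T\circ S$.

For an $S$-algebra $B$, let $E(B)$ be the $U$-algebra generated by the elements of $B$, subject to the relations given by the $S$-operations of $B$. Thus $E$ is left adjoint to the forgetful functor, and $E(S(X))=U(X)$.

**Proposition 2.1** (Beck [1])**.** *As a $T$-algebra, $E(B)$ is free on the set $B$.*

Indeed, the distributive law lifts $T$ to a monad on $S$-algebras whose algebras are the $U$-algebras, and $E$ is its free algebra functor.

Since $T(B)\subseteq U(B)$, the canonical surjection $\pi\colon U(B)\to E(B)$ has a section
$$\sigma\colon E(B)\longrightarrow U(B).$$
It is an injective $T$-homomorphism which fixes $B$ and has image $T(B)$. Note that every $U$-algebra may serve as $B$, and so may the one-element algebra $\ast$. The map $E(B)\to E(\ast)$ is the map $T(B)\to T(1)$ that identifies all variables.

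Recall that $m$ is a **Mal'cev operation** if $m(x,y,y)=x$ and $m(y,y,z)=z$.

**Lemma 2.2.** *If $U$ has a Mal'cev operation, then so does $T$ or $S$.*

**Proof.** Write the operation as $t(s_1,\dots,s_k)$ with $t\in T$ and $s_i\in S(3)$, and suppose no $s_i$ is Mal'cev. Put $v_i=x$ if $s_i(x,y,y)=x$, put $v_i=z$ if $s_i(y,y,z)=z$, and put $v_i=y$ otherwise. Let $m=t(v_1,\dots,v_k)\in T(3)$.

The equation $t(s_1(x,y,y),\dots,s_k(x,y,y))=x$ holds in the free $T$-algebra on $S(\{x,y\})$. Sending the generator $x$ to $x$ and all other generators to $y$ gives $m(x,y,y)=x$. The other equation follows in the same way. $\square$

The last tool is a small part of Szendrei's description of the subtheories of $\mathbf{AbHeap}$ [15].

**Lemma 2.3.** *Let $L$ be a non-trivial subtheory of $\mathbf{AbHeap}$.*

1. *$L$ contains a binary operation that is not a variable, and contains $x+N(y-z)$ for some $N\ge1$.*
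2. *For any integers $n_1,n_2,n_3$, evaluation at $(n_1,n_2,n_3)$ is not injective on $L(3)$.*

**Proof.** Some form in $L$ has a coefficient other than $0$ and $1$. Identifying the remaining variables, and swapping if necessary, we obtain $ax+(1-a)y$ with $a\ge2$.

Compose this operation along a complete binary tree of depth $n=a+2$. There are $\binom ni$ leaves with coefficient $a^i(1-a)^{n-i}$. Label $a-1$ of the leaves with $i=2$ by $y$, label $a$ of the leaves with $i=1$ by $z$, and label the rest by $x$. The coefficients of $y$ and $z$ are non-zero and opposite. This proves (1), after possibly exchanging $y$ and $z$.

By iteration, $L$ contains $x_1+N\sum k_ix_i$ whenever $\sum k_i=0$. For (2), choose a non-zero $k\in\mathbb Z^3$ with $\sum k_i=\sum k_in_i=0$. $\square$

## 3. Groups

In this section we prove the following result.

**Theorem 3.1.** *The only proper decomposition of $\mathbf{Grp}$ is $\mathbf{Heap}\circ\mathbf{Pt}$. Both factors are irreducible.*

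Write $F(X)$ for the free group on $X$. Call an element of a free group **filling** if it lies in no proper free factor. In rank two, this means that it is not a power of a primitive element. Besides elementary facts about free groups, we use four classical results.

- If $A$ is a free factor of $F$ and $H\le F$, then $A\cap H$ is a free factor of $H$ (Kurosh; see [9]).
- $\mathrm{Out}(F(x,y))\cong GL_2(\mathbb Z)$ (Nielsen; see [9]).
- In a cyclically reduced primitive word of $F(x,y)$ involving both letters, one of the letters occurs only with exponent $1$ or only with exponent $-1$ [6].
- A finitely generated torsion-free group with a free subgroup of finite index is free (Stallings [14]).

Fix a decomposition $\mathbf{Grp}=T\circ S$ with $T$ non-trivial. We begin with the unary operations.

**Lemma 3.2.** *One of the following holds.*

- (a) *$S(0)=\emptyset$ and $S(1)=\{x\}$.*
- (b) *$S(0)=\{1\}$, $S(1)=\{1,x\}$ and $T(1)=\{x\}$.*

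**Proof.** We will use the following observation. If $S(1)$ is infinite, then each $T(n)$ embeds in the Abelian group $T(S(1))=F(x)$ by evaluation, so a word of $T$ is determined by its exponent sums.

Suppose $S(0)=\emptyset$, so that $1\in T(0)$, and suppose $S(1)\ne\{x\}$. Then $E(\ast)$ is a proper quotient of $F(x)$. So $T(1)$ is finite, and being closed under substitution it lies in $\{1,x,x^{-1}\}$.

Setting variables equal to $1$ shows that every exponent sum of a word of $T$ is $0$ or $\pm1$. At most one of them is non-zero. For otherwise we could produce $x^{\pm2}$ by identifying two variables, first inverting one if the signs differ, in which case $x^{-1}\in T$. Since $T(S(1))=F(x)$, it follows that $S(1)$ is infinite. By the observation, $T(2)$ has three or five elements. But $T(2)\cong E(\mathbb Z/2)$ is a group mapping onto $\mathbb Z/2$, a contradiction. So (a) holds.

Now suppose $S(0)=\{1\}$. Then $T(1)\cong F(\emptyset)$ has one element, and the exponent sums of words of $T$ form a subtheory $L$ of $\mathbf{AbHeap}$. If $L$ were trivial then $S(1)=F(x)$, and the observation would make $T$ trivial. So Lemma 2.3(2) applies, and shows that $S(1)$ cannot have three distinct elements. $\square$

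Let $T^+$ be the theory generated by $T$ and the constant $1$; its operations are the words $t(1,x_1,\dots,x_n)$ with $t\in T$. In both cases $T^+$ contains all powers of $x$. Our aim is to prove $T^+=\mathbf{Grp}$.

For an $S$-algebra $C$, let $\Phi(C)$ be $F(C)$ in case (a). In case (b), let it be the free group obtained from $F(C)$ by killing the generator $1_C$. The maps of Section 2 induce
$$E(C)\xrightarrow{\ \sigma\ }\Phi(C)\xrightarrow{\ \pi\ }E(C),\qquad \pi\sigma=\mathrm{id}.$$
Here $\sigma$ is a $T^+$-homomorphism, whose image consists of the $T^+$-words in the generators. In particular $\sigma$ is injective and preserves powers, so $E(C)$ is torsion-free.

A group homomorphism $f\colon E(C)\to E(C')$ induces a group homomorphism $\hat f\colon\Phi(C)\to\Phi(C')$, defined on generators by $\hat f(c)=\sigma f(c)$. Checking on generators gives
$$\hat f\sigma=\sigma f,\qquad \pi\hat f=f\pi.$$
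The first equation shows that $f\mapsto\hat f$ is functorial.

We now choose a particular $S$-algebra $B\subseteq\mathbb Z\times\mathbb Z/2$.

- In case (a), take $B=\{(1,0),(1,1)\}$. This is closed under $S$, because every word of $S$ has total exponent sum $1$.
- In case (b), take $B=\{(0,0),(1,0),(1,1)\}$. Here the exponent sums of a word of $S$, and their total, all lie in $\{0,1\}$. So on Abelian groups such a word acts as a variable or as the constant, and $B$ is closed under $S$.

In both cases $\Phi(B)=F(x,y)$, with $x$ and $y$ corresponding to $(1,0)$ and $(1,1)$. The group $G=E(B)$ maps onto $\mathbb Z\times\mathbb Z/2$. Writing $c_g$ for conjugation by $g$, we obtain an action
$$\alpha\colon G\longrightarrow\mathrm{Aut}(F(x,y)),\qquad \alpha_g=\widehat{c_g}.$$

**Lemma 3.3.** *If $u=\sigma(g)$ is filling in $F(x,y)$, then $\alpha_g=c_u$.*

**Proof.** We first work with the free $S$-algebra $C=S(\{x,y\})$, for which $E(C)=F(x,y)$. Let $K\le\Phi(C)$ be the free factor generated by $x$ and $y$. The map $\pi_C$ identifies $K$ with $E(C)$. Since $u$ is a $T^+$-word, $\sigma_C(u)$ is the same word $u$ in $K$.

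The automorphism $\beta=\widehat{c_u}$ of $\Phi(C)$ fixes this word. So $\beta(K)\cap K$ is a free factor of $K$ containing $u$, and hence is all of $K$. The same holds for $\beta^{-1}$, so $\beta(K)=K$. The equation $\pi_C\beta=c_u\pi_C$ now shows that $\beta$ restricts to conjugation by $u$ on $K$.

Let $q=\pi_B\colon E(C)=F(x,y)\to G$. Then $q(u)=g$, so $c_gq=qc_u$, and therefore $\alpha_g\hat q=\hat q\beta$. The map $\hat q$ restricts to the identity from $K$ to $F(x,y)$, and the result follows. $\square$

**Proposition 3.4.** *$T^+=\mathbf{Grp}$.*

**Proof.** We first find a filling word. The word $t=\sigma\pi(xy^{-1})$ has image $(0,1)$ in $\mathbb Z\times\mathbb Z/2$, so its exponent sums are $(p,-p)$ with $p$ odd. Hence it is not conjugate to a power of $x$ or of $y$. Put
$$u=t(x^2,y^2)\in T^+(2)=\sigma(G).$$
Its cyclically reduced form involves both letters, and all its exponents are even. By [6], $u$ is filling. Put $g_0=\pi(u)$, so that $\sigma(g_0)=u$ and $\alpha_{g_0}=c_u$.

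Next, $\alpha$ is injective. Suppose $\alpha_z=\mathrm{id}$ with $z\neq1$. Then $z$ is central, so $c_u=\alpha_{g_0}$ fixes $\sigma(z)\ne1$. Thus $\sigma(z)^i=u^j$ for some non-zero $i,j$. Applying $\pi$ and then $\alpha$ gives $c_u^j=\mathrm{id}$, which is false.

Let $N$ be the normal subgroup of those $g\in G$ for which $\alpha_g$ is inner. It embeds in the group of inner automorphisms of $F(x,y)$, so it is free. We claim that $G/N$ is a torsion group. Let $g\in G$ and $h=\sigma(g)$.

- If $h$ commutes with $u$, then $h^i=u^j$ for some $i\ne0$, and $g^i=g_0^j\in N$.
- Otherwise $h$ and $u$ freely generate a subgroup $H$, in which $u(h,u)$ is filling. It is also filling in $F(x,y)$, since a cyclic free factor containing it would meet $H$ in a cyclic free factor of $H$. As $u(h,u)=\sigma(u(g,g_0))$, Lemma 3.3 gives $u(g,g_0)\in N$. Modulo $N$, this element is $u(g,1)=g^{2p}$.

So $G/N$ is a torsion subgroup of $GL_2(\mathbb Z)$, and is therefore finite. By Stallings' theorem $G$ is free. It has two generators and is not cyclic, so it has rank two. Free groups of finite rank are Hopfian, so $\pi\colon F(x,y)\to G$ is an isomorphism. Its section $\sigma$ is then onto, which says that $T^+(2)=F(x,y)$. $\square$

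The remaining step is in the spirit of Neumann's theorem on associative group words [10].

**Proof of Theorem 3.1.** In case (a) we have $T=T^+=\mathbf{Grp}$, and the decomposition is not proper.

In case (b), $X\cup\{1\}$ generates $F(X)$ as a $T$-algebra, so $S=\mathbf{Pt}$ by Remark 1.2(1). Hence an equation between words of $T$ in variables $e,x,y$ holds as soon as it holds for $e=1$.

Choose $\mu\in T(3)$ with $\mu(1,x,y)=xy$. Then $\mu(e,e,y)=y$ and $\mu(e,x,e)=x$. Lifting the division operations to $T$ in the same way shows that
$$x\in\langle e,y,\mu\rangle,\qquad y\in\langle e,x,\mu\rangle.$$

It follows that $x$ occurs just once in the reduced word $\mu$. To see this, write $\mu=hwh'$, where $h,h'\in H=\langle e,y\rangle$ and $w$ begins and ends with a letter $x^{\pm1}$. Suppose $w$ has at least two such letters. Then every non-zero power of $w$ also has at least two, and begins and ends with one. So there is no cancellation in an alternating product of these powers and non-trivial elements of $H$, and such a product cannot equal $x$.

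Likewise $y$ occurs just once. So $\mu=e^ixe^jye^k$, and the two unit laws give $\mu=xe^{-1}y$. Thus $\mathbf{Heap}\subseteq T$. Both $\mathbf{Heap}(n+1)$ and $T(n+1)$ map bijectively onto the free group of rank $n$, so $T=\mathbf{Heap}$.

The theory $\mathbf{Pt}$ is irreducible, since a proper decomposition would give it two constants. Finally suppose $\mathbf{Heap}=T'\circ S'$, and let $S'^+$ be generated by $S'$ and $1$. The bijection $\mathbf{Heap}(X+1)\to F(X)$ identifies $S'(X+1)$ with $S'^+(X)$. Hence $\mathbf{Grp}=T'\circ S'^+$, and so $T'$ is trivial or equal to $\mathbf{Heap}$. $\square$

## 4. Commutative rings

In this section we state the classification for the theory $\mathbf{CRing}$, whose operations are the integer polynomials. We then show that every decomposition is of one of three kinds. All rings here are commutative and unital, and "affine" means of degree at most one.

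Conjugation by a map $x\mapsto\pm x+c$, with $c\in\mathbb Z$, is an automorphism of $\mathbf{CRing}$. For $C\subseteq\{0,1\}$, let $\mathbf{Mon}_C$ consist of the monomials of positive degree with coefficient $1$, together with the constants in $C$. Let $\mathbf R_n$ consist of the polynomials whose constant term is divisible by $n$. For a group $\Gamma$ of affine maps, let $\Gamma\text{-}\mathbf{Set}$ consist of the operations $g(x_i)$ with $g\in\Gamma$.

**Theorem 4.1.** *Up to conjugation, the proper decompositions $\mathbf{CRing}=T\circ S$ are exactly the following.*

**I.** *$S=\mathbf{Mon}_C$, and one of the following holds:*

- *$C=\emptyset$, and $T$ consists of all affine polynomials;*
- *$C=\{c\}$, and for some fixed $\kappa\in\mathbb Z$ the theory $T$ consists of the polynomials $t=\sum a_ix_i+b$ with*
$$\textstyle\sum a_i-1=\kappa\,\bigl(t(c,\dots,c)-c\bigr);$$
- *$C=\{0,1\}$, and $T=\mathbf{AbHeap}$.*

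**II.** *$S=\mathbf{Pt}_0$, and $T=\mathbf{Eq}$ consists of the polynomials commuting with translations.*

**III.** *$S=\mathbf R_n$ and $T=\Gamma\text{-}\mathbf{Set}$, and one of the following holds:*

- *$n=0$, and $\Gamma=\{x+j: j\in\mathbb Z\}$;*
- *$n=0$, and $\Gamma=D_\infty=\{x+2j,\ 2j+1-x: j\in\mathbb Z\}$;*
- *$n=2$, and $\Gamma=\{x,\ k-x\}$ for an odd integer $k$.*

**Example 4.2.** Beck's decomposition into Abelian groups and commutative monoids is the case $c=\kappa=1$ of family I.

Fix a decomposition $\mathbf{CRing}=T\circ S$. By Lemma 2.2, one of the factors has a Mal'cev operation, and we treat the two possibilities in turn.

Any Mal'cev polynomial has the form
$$m=x-y+z+(x-y)(y-z)\,h(x,y,z).\tag{1}$$
The next lemma is a polynomial form of a standard argument in commutator theory [7].

**Lemma 4.3.** *Let $m$ be a Mal'cev polynomial, $K$ an integral domain, and $\rho\colon P\times Q\to K$ a function with*
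$$m\bigl(\rho(p,q'),\rho(p',q'),\rho(p',q)\bigr)=\rho(p,q)$$
*for all $p,p',q,q'$. Suppose $\rho(P,q_0)$ and $\rho(p_0,Q)$ are infinite for some $p_0,q_0$. Then $m=x-y+z$ in $K[x,y,z]$.*

**Proof.** Put $o=\rho(p_0,q_0)$, $u=\rho(p,q_0)$ and $v=\rho(p_0,q)$. The hypothesis gives
$$\rho(p,q)=m(u,o,v),\qquad m(m(u,o,v),v,o)=u.$$
Since $u$ and $v$ range independently over infinite sets, the second equation holds in $K[u,v]$. So $m(u,o,v)$ has degree one in $u$, and its leading coefficient is a unit of $K[v]$. Putting $v=o$ shows that this coefficient is $1$. Putting $u=o$ then gives $m(u,o,v)=u+v-o$.

The hypothesis now reads
$$m(u+v'-o,\ u'+v'-o,\ u'+v-o)=u+v-o.$$
This too holds identically, and the result follows. $\square$

**Proposition 4.4.** *Suppose $T$ has a Mal'cev operation. Then either $T$ consists of affine polynomials and contains $x-y+z$, or $S$ consists of variables and constants.*

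**Proof.** The only affine Mal'cev polynomial is $x-y+z$. So we may assume that $T$ is not affine.

*Step 1: $T$ has a non-affine Mal'cev operation $m$.* We may assume $x-y+z\in T$. Take a non-affine $t\in T(k)$, and $v,w\in\mathbb Z^k$ with $t(v+w)-t(v)-t(w)+t(0)\neq0$. Form the $k$-tuples
$$\mathbf a=(y+v_i(x-y))_i,\qquad \mathbf b=(y)_i,\qquad \mathbf c=(y+w_i(z-y))_i.$$
Then
$$m=x-y+z+t(\mathbf a-\mathbf b+\mathbf c)-t(\mathbf a)+t(\mathbf b)-t(\mathbf c)$$
lies in $T$ and is Mal'cev. It differs from $x-y+z$ at $(1,0,1)$.

*Step 2: every $S$-algebra $B$ with at least two elements embeds in an integral domain.* Let $R=E(B)$, and suppose $P,Q$ are ideals of $R$ with $PQ=0$. By (1), the function $\rho(p,q)=\sigma(p+q)\in\mathbb Z[B]$ satisfies the equation of Lemma 4.3. Since $m$ is not affine, $P$ or $Q$ is finite.

Let $\mathfrak f$ be the ideal of those elements of $R$ that generate finite ideals. Suppose $\varepsilon\delta\in\mathfrak f$. The annihilator $\mathfrak a$ of $\varepsilon\delta$ has finite index, and $(\varepsilon R)(\delta\mathfrak a)=0$. So $\varepsilon R$ or $\delta\mathfrak a$ is finite, and in the second case $\delta R$ is finite too. Thus $\varepsilon\in\mathfrak f$ or $\delta\in\mathfrak f$.

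Let $b\neq b'$ in $B$. The coset $b+(b-b')R$ is closed under $m$. Its image under $\sigma$ therefore contains the $m$-subalgebra of $\mathbb Z[B]$ generated by the variables $b,b'$. By (1), this subalgebra has elements with linear part $jb+(1-j)b'$ for every $j\in\mathbb Z$, so it is infinite. Hence $b-b'\notin\mathfrak f$. So $\mathfrak f$ is prime, and $B$ embeds in $R/\mathfrak f$.

*Step 3: every operation of $S$ is a constant or of the form $\pm x+c$.* Let $s(x,\mathbf y)\in S$, and suppose that $\partial s/\partial x$ is none of $0,1,-1$. Then it has a zero $(x_0,\mathbf a)$ in some field $k$. Choose integers $\mathbf a'$ such that $s(x,\mathbf a')$ is non-constant.

Take $B$ to be the ring $\mathbb Z\times(k\oplus V)$, where $V$ is an infinite $k$-vector space with zero multiplication. On $B$, the function $\xi\mapsto s(\xi,(\mathbf a',\mathbf a))$ is non-constant. It is, however, constant on the infinite set $\{0\}\times(x_0+V)$. No polynomial function on an integral domain behaves like this, so we have contradicted Step 2.

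Thus every operation of $S$ is affine, with linear coefficients $0$ or $\pm1$. If one depended on two variables, substituting it into itself would give one depending on at least three. Two of their coefficients would agree, and identifying those variables would give a coefficient $\pm2$.

*Step 4.* Adjoin two new points to $S(\{x\})$, fixed by all the non-constant unary operations. By Step 3 this defines an $S$-algebra, which embeds in an integral domain. An affine map of a domain with two fixed points is the identity. So every non-constant $s\in S(1)$ satisfies $s(x)=x$. $\square$

**Proposition 4.5.** *If $S$ has a Mal'cev operation $m$, then the only idempotent operations of $T$ are the variables.*

**Proof.** We first show that for each prime $p$ there is an $S$-algebra $B$, and an element $\varepsilon\in E(B)$ of additive order $p$, with $\varepsilon^2=0$.

Let $M=\mathbb Z[1/p]/\mathbb Z$, and let $B$ be the ring $\mathbb Z\oplus M$ with $M^2=0$. For $\mu\in M$ write $[\mu]$ for its image in $E(B)$, and put $d_\mu=[\mu]-[0]$. By (1),
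$$m([\lambda],[\mu],[\nu])=[\lambda-\mu+\nu].\tag{2}$$

Let $f\colon E(B)\to K$ be a homomorphism to an integral domain. By (2), the fibres of $\mu\mapsto f[\mu]$ are the cosets of a subgroup of $M$. Suppose this subgroup is proper. Then it is finite, and Lemma 4.3 applies to $\rho(\lambda,\mu)=f[\lambda+\mu]$. So $\mu\mapsto f(d_\mu)$ is a non-zero additive map $M\to K$. This is impossible, as a domain has no non-zero divisible torsion subgroup. Thus each $d_\mu$ lies in every prime ideal, and is nilpotent.

Let $\mathfrak a$ be the ideal generated by the finitely many $d_\mu$ with $p\mu=0$. It is nilpotent, and it is non-zero because $B$ embeds in $E(B)$. By (1) and (2), these $d_\mu$ depend additively on $\mu$ modulo $\mathfrak a^2$, so $p\mathfrak a\subseteq\mathfrak a^2$. Any non-zero element of the last non-zero power of $\mathfrak a$ will serve as $\varepsilon$.

Now let $T_0$ be the theory of idempotent operations of $T$. Each of them vanishes at the origin, and acts on $\mathbb Z\varepsilon$ through its linear part. So two operations of $T_0$ with the same linear part agree on the $p$-element subset $\sigma(\mathbb Z\varepsilon)$ of $\mathbb Z[B]$. Since $p$ is arbitrary, they are equal. Taking linear parts therefore embeds $T_0$ in $\mathbf{AbHeap}$.

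Suppose $T_0$ is non-trivial. By Lemma 2.3, some $r\in T_0$ has linear part $x+N(y-z)$ with $N\ge1$, and $r$ satisfies every identity that this form does. We use these identities to determine $r$.

- From $r(r(x,y,z),z,y)=x$ and $r(x,y,y)=x$, comparing degrees in $x$ gives $r=x+g(y,z)$.
- From $r(r(x,y,z),z,w)=r(x,y,w)$ we get $g(y,z)=h(y)-h(z)$ for some polynomial $h$.
- From $r(x,r(y,u,v),r(z,u,v))=r(x,y,z)$ we see that the derivative of $h$ is invariant under translation by $g(u,v)\ne0$. So $h$ is affine.

Thus $r=x+N(y-z)$. Since $\sigma$ preserves $r$,
$$\sigma(0)=\sigma(pN\varepsilon)=\sigma(0)+pN\bigl(\sigma(\varepsilon)-\sigma(0)\bigr).$$
This contradicts the injectivity of $\sigma$. $\square$

## 5. The classification for commutative rings

We have now reduced Theorem 4.1 to three cases: $T$ is affine and contains $x-y+z$; or $S$ consists of variables and constants; or $T$ has no idempotent operations besides the variables. In this section we show that these give families I, II and III respectively.

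For the first case we use the theorem of Block and Thielman [2]. It says that a commuting family of complex polynomials, with one member of each positive degree, is conjugate under a complex affine map to the powers $x^n$ or to the Chebyshev polynomials. We normalise the latter by $D_n(z+z^{-1})=z^n+z^{-n}$.

**Proposition 5.1.** *The decompositions in which $T$ is affine and contains $x-y+z$ are exactly the conjugates of those in family I.*

**Proof.** We have $T(1)=x+L$ for a subgroup $L$ of $\mathbb Z+\mathbb Zx$. For a set $Y$ with a chosen element $y_0$, the elements of $T(Y)$ are uniquely of the form
$$y_0+\sum_{y\ne y_0}k_y(y-y_0)+\ell(y_0),\qquad k_y\in\mathbb Z,\ \ell\in L.\tag{3}$$

Put $C=S(0)$. If $C$ is empty, then $T$ contains all constants, and so consists of all affine polynomials. If $c\in C$, then by (3) the condition $T(C)\cong\mathbb Z$ holds in exactly two situations:

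- $C=\{c,c'\}$ with $c'-c=\pm1$, and $L=0$;
- $C=\{c\}$, and $L$ is generated by $\kappa(x-c)+1$ for some $\kappa\in\mathbb Z$.

These give the outer factors in family I. For each of them, (3) shows that the remaining conditions of Definition 1.1 say exactly this:

$(\dagger)$ the non-constant elements of $S(X)$ form a basis of the Abelian group $\mathbb Z[X]/\mathbb Z$.

In particular, the pairs in family I are decompositions. It remains to show that $S$ is conjugate to some $\mathbf{Mon}_C$.

Since $\sigma$ preserves $x-y+z$, the additive group of any $E(B)$ embeds in $\mathbb Z[B]$, and so is free Abelian. Let $s\ne s'$ be non-constant elements of $S(1)$, and let $B$ be the quotient of $S(1)$ by the relation $s=s'$. Then
$$E(B)=\mathbb Z[x]/(s-s').$$
By $(\dagger)$, $s-s'$ is non-constant, so this group has finite rank. Being free, it is finitely generated. Hence $x$ is integral in it, and **$s-s'$ has leading coefficient $\pm1$**.

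By $(\dagger)$, the only element of degree one in $S(1)$ is $x$. Taking $s'=x$ shows that the elements of higher degree have leading coefficient $\pm1$. Suppose $s\ne s'$ have the same degree $d\ge2$. Their leading coefficients agree, since otherwise $s-s'$ would have leading coefficient $\pm2$. But then $s\circ s-s\circ s'$ has leading coefficient $\pm d$, a contradiction.

So by $(\dagger)$, $S(1)$ has exactly one element $p_n$ of each degree $n\ge1$. It follows that $p_n\circ p_k=p_{nk}=p_k\circ p_n$. Choose a complex affine map $\lambda(x)=ax+b$ as in the Block–Thielman theorem, and let $S'=\lambda S\lambda^{-1}$. The elements of $S'(X)$ span $\mathbb C[X]$ modulo constants.

Suppose the non-constant elements of $S'(1)$ are the $D_n$, and let $f\in S'(k)$ be non-constant. Consider the Laurent polynomial
$$f(z_1+z_1^{-1},\dots,z_k+z_k^{-1}).$$
For large $N$, the substitution $z_i=z^{N^i}$ keeps its monomials distinct. The result is $z^n+z^{-n}$ for some $n$, because $S'$ is closed under substitution. So the Laurent polynomial has just two terms. It is invariant under each $z_i\mapsto z_i^{-1}$, so it involves only one variable. But then $xy$ is not in the span of $S'$, a contradiction.

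So the non-constant elements of $S'(1)$ are the powers. The substitution $x_i=x^{N^i}$ now shows that each non-constant element of $S'$ is a monomial with coefficient $1$. Since they span, every such monomial of positive degree occurs. Thus $S$ contains
$$\lambda^{-1}(\lambda(x)\lambda(y))=axy+b(x+y)+\text{constant}.$$
Hence $a$ and $b$ are integers. Moreover $a=\pm1$, as it is the leading coefficient of $p_2$. So $\lambda$ is one of our permitted conjugations. Finally, if $\gamma\in S'(0)$ then $\gamma x\in S'(1)$, so $\gamma\in\{0,1\}$. $\square$

**Proposition 5.2.** *If $S$ is non-trivial and consists of variables and constants, then the decomposition is conjugate to II.*

**Proof.** Let $C=S(0)$. Each polynomial $f(\mathbf x)$ is uniquely of the form $t_f(C,\mathbf x)$ with $t_f\in T$. By uniqueness, $f\mapsto t_f$ respects substitution. So any $T$-algebra, with any interpretation of the elements of $C$, becomes a ring under the operations $t_f$.

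Apply this to the $T$-algebra $\mathbb Z[x_0,x_1,x_2,\dots]$, interpreting every element of $C$ as $x_0$. We obtain a new ring structure $(\oplus,\otimes)$, whose operations are polynomials with coefficients in $\mathbb Z[x_0]$. Let $e\in\mathbb Z[x_0]$ be its zero.

The identity $(x\oplus y)\ominus y=x$ shows that $x\oplus y$ has degree one in $x$, with a unit as leading coefficient. The unit laws then give $x\oplus y=x+y-e$. So the new ring is non-zero and torsion-free. All the integers in $C$ are equal in it, so $C$ has a single element $c$.

Distributivity gives $x\otimes y=a(x-e)(y-e)+e$ with $a\in\mathbb Z[x_0]$, and the existence of a multiplicative unit gives $a=\pm1$. Setting $x_0=c$ must recover ordinary multiplication, so $a=1$. The integer $c$ in the new ring is therefore $e+c$. It is also $x_0$, so $e=x_0-c$. Hence
$$t_f=f(x_1-e,\dots,x_n-e)+e.$$
By the proof of Proposition 1.3, these are exactly the operations of $\mathbf{Eq}$. Conjugating by a translation makes $c=0$. $\square$

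**Proposition 5.3.** *If $T$ is non-trivial and its only idempotent operations are variables, then the decomposition is conjugate to one in family III.*

**Proof.** Let $B$ be a non-empty $S$-algebra. The surjective ring homomorphism $E(B)\to E(\ast)$ is the map $T(B)\to T(1)$. By hypothesis its fibre over the variable $x$ is $B$, and all its fibres are cosets of the kernel. Taking $B=\mathbb Z/n$, we find that every fibre of $T(n)\to T(1)$ has exactly $n$ elements.

Suppose $T(1)$ contains a constant $c$. Its fibre in $T(2)$ contains a second element $f$, which must depend on both variables. Its fibre in $T(3)$ then contains the four elements $c$, $f(x,y)$, $f(x,z)$ and $f(y,z)$, which is too many.

So $\Gamma=T(1)$ has no constants. The fibre over $g\in\Gamma$ consists of the $n$ operations $g(x_i)$, and hence $T(X)=\Gamma\times X$.

Now take $B$ to be the ring $\mathbb Z[x]$. The ring homomorphism $E(B)\to E(\ast)\times B$, whose second component is the counit, is bijective on one fibre over $E(\ast)$. So it is an isomorphism. Each $g\in\Gamma$ acts on $E(B)=\Gamma\times B$ by $(h,b)\mapsto(gh,b)$, and so takes fibres bijectively to fibres. It follows that $g$ acts bijectively on $\mathbb Z[x]$.

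Thus $x=g(h(s))$ for some $h\in\Gamma$ and $s\in S(1)$. By uniqueness, $gh$ is the identity. So $\Gamma$ is a group of maps $\pm x+j$.

The equation $\mathbb Z=\Gamma\times S(0)$ says that $\Gamma$ acts freely on $\mathbb Z$ with transversal $S(0)$. After conjugating, we may assume $0\in S(0)$. Then $S(X)$ is the fibre of the ring homomorphism
$$\mathbb Z[X]=E(S(X))\longrightarrow E(\ast)$$
that contains $0$, so it is the kernel. It also contains the variables. Hence $E(\ast)=\mathbb Z/n$ for some $n\ge0$, and $S=\mathbf R_n$.

A reflection $k-x$ has no integer fixed point exactly when $k$ is odd. If $n>0$, then $\Gamma$ is a non-trivial finite group of order $n$, so $n=2$ and $\Gamma=\{x,k-x\}$ with $k$ odd. If $n=0$, then $\Gamma$ is simply transitive on $\mathbb Z$, so it is the translation group or $D_\infty$. $\square$

**Proof of Theorem 4.1.** By Lemma 2.2 and Propositions 4.4 and 4.5, one of Propositions 5.1–5.3 applies to any proper decomposition. Conversely, family I consists of decompositions by Proposition 5.1, and II is one by Proposition 1.3. In family III, $n\mathbb Z$ is a transversal for the free action of $\Gamma$ on constant terms. So each polynomial is uniquely $g(s)$ with $g\in\Gamma$ and $s\in\mathbf R_n$. $\square$

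## 6. Irreducible factors

Proposition 1.3 shows that a theory with a group operation is never irreducible. Lattices behave in the opposite way.

**Theorem 6.1.** *The theory of any non-trivial variety of lattices is irreducible.*

**Proof.** We have $U(2)=\{x,y,x\wedge y,x\vee y\}$. If $S(2)$ has two elements then $T=U$, and if it has four then $S=U$. So by duality we may assume $S(2)=\{x,y,x\wedge y\}$.

Then $T(3)$ has four elements: the three variables, and an operation $t$ with $t(x,y,x\wedge y)=x\vee y$. Since $t$ is the only one that is not a variable, it is symmetric. In the two-element lattice we have $t(1,0,0)=1$, so symmetry and monotonicity give $t(x,y,y)=x\vee y$. But then $T(3)$ contains the three variables and their three pairwise joins, a contradiction. $\square$

In particular, distributive lattices do not arise from a distributive law between any two non-trivial theories.

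A **complete factorisation** of a theory is the result of decomposing it, then decomposing the factors, and so on, until all the factors are irreducible. By Theorem 3.1, $\mathbf{Grp}$ has exactly one. In general there is no such uniqueness.

**Theorem 6.2.** *The theory $\mathbf{CRing}$ has complete factorisations of lengths four and five. Writing $\mathbf{CSgp}=\mathbf{Mon}_\emptyset$ for the theory of commutative semigroups, they are*
$$\mathbf{AbHeap}\circ\bigl((\mathbf{Pt}\circ\mathbf{Pt})\circ\mathbf{CSgp}\bigr)$$
*and*
$$(\mathbb Z\text{-}\mathbf{Set}\circ\mathbb Z/2\text{-}\mathbf{Set})\circ\bigl((\mathbf{AbHeap}\circ\mathbf{Pt})\circ\mathbf{CSgp}\bigr).$$

**Proof.** The first refines $\mathbf{AbHeap}\circ\mathbf{Mon}_{\{0,1\}}$ by splitting off the two constants.

The second refines $D_\infty\text{-}\mathbf{Set}\circ\mathbf R_0$. Here $D_\infty$ is a semidirect product of $\mathbb Z$ and $\mathbb Z/2$. The polynomials with zero constant term form the free Abelian group on the non-constant monomials, and Abelian groups decompose as in Example 1.4.

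It remains to see that the factors are irreducible. For $\mathbf{Pt}$ and $\mathbb Z/2\text{-}\mathbf{Set}$ this follows by counting unary operations.

A proper decomposition of $\mathbb Z\text{-}\mathbf{Set}$ would express $\mathbb Z$ as a direct sum of two non-zero submonoids. But non-zero integers $a,b$ satisfy $|b|a=|a|b$ or $|b|a+|a|b=0$, contradicting uniqueness.

For $\mathbf{AbHeap}$, a non-trivial inner factor has at least three elements in $\mathbf{AbHeap}(2)\cong\mathbb Z$, by Lemma 2.3(1). The outer factor is then trivial by Lemma 2.3(2).

For $\mathbf{CSgp}$, writing $xy=t(s_1,\dots,s_k)$ and comparing degrees shows that $xy$ lies in one of the factors. That factor is then the whole theory. $\square$

## 7. Future work

We end with some questions that these results leave open.

- The three families of Theorem 4.1 also give decompositions of the theory of non-commutative rings, using words in place of monomials. We have not proved that this list is complete. Our treatment of zero divisors and nilpotents in Section 4 depends on commutativity.
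- The proof of Theorem 3.1 relies on free groups. One could ask for the decompositions of other varieties of groups, such as the nilpotent or metabelian ones.
- In view of Theorem 6.2, it would be interesting to know which theories have a unique complete factorisation, and whether the complete factorisations of $\mathbf{CRing}$ have bounded length.
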